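\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expe}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Ph}{\boldsymbol{\Phi}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
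\newcommand{\z}{\mathbf{z}}
\newcommand{\cl}[1]{\|#1\|_{(q)}}
\newcommand{\du}[1]{\|#1\|_{(q)}'}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Chr}{\mathcal{C}_N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Sharp robustness to unknown error for bounded orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basis pursuit is robust to errors of unknown size when the sensing matrix has a quotient property. The optimal form of this property is known for matrices with independent columns. We prove it for two structured models: subsampled bounded isometries with $m\le N^{1-\alpha}$ rows, and random sampling from nondegenerate bounded orthonormal systems with $m\lesssim\sqrt N$ rows. This improves the recovery theorem of Brugiapaglia and Adcock in three ways. For errors spread over at least about $\ln N$ measurements, the amplification factor drops by $\sqrt{\ln N}$ and no longer depends on the dimension. The distortion hypothesis is not needed. The number of samples may reach $\sqrt{\varepsilon N}$, up to a constant, for failure probability $\varepsilon$. We show that the quotient estimate and both ranges of $m$ are sharp, as is the remaining logarithm for Walsh matrices. The proof builds a Riesz product whose factors are chosen greedily among the sampled rows.
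\end{abstract}

\section{Introduction}

This paper concerns the accuracy of \emph{Quadratically-Constrained Basis Pursuit} (QCBP),
\begin{equation}\label{eq:QCBP}
\min_{\z\in\CC^N}\|\z\|_1\quad\text{s.t.}\quad\|\A\z-\y\|_2\le\eta,
\end{equation}
when the data $\y=\A\x+\e$ contain an error of unknown size. The case $\eta=0$ is \emph{Basis Pursuit} (BP). We write $\Delta_\eta(\y)$ for the set of minimizers.

The standard estimates of compressed sensing require $\|\e\|_2\le\eta$. Brugiapaglia and Adcock \cite{BA} removed this requirement for random sampling from a Bounded Orthonormal System (BOS). Take $m\sim s\mathcal L$ samples, where $\mathcal L$ is the polylogarithmic factor needed for the restricted isometry property. Their Theorem 4.12 gives, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:BA}
\|\x-\Delta_\eta(\A\x+\e)\|_2\lesssim\frac{\sigma_s(\x)_1}{\sqrt s}+\eta+\mathcal L^{1/2}\max\{\|\e\|_2-\eta,0\}.
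\end{equation}
They identify three limitations of this result:
\begin{itemize}
\item the unknown error is amplified by $\mathcal L^{1/2}$;
\item a distortion parameter has to be estimated separately for each system;
\item the number of samples is restricted to $m\lesssim\varepsilon\sqrt{N/\ln N}$.
\end{itemize}
We improve on all three and give lower bounds that limit any further improvement.

\subsection{Problem setting}

\paragraph{Notation.} Throughout, $N\ge2$, $[N]=\{1,\dots,N\}$ and $q=\ln(2N)$. We denote by $\sigma_s(\x)_1$ the $\ell^1$ distance from $\x$ to the $s$-sparse vectors. The restricted isometry constant $\delta_s(\A)$ is the least $\delta$ such that $|\|\A\z\|_2^2-\|\z\|_2^2|\le\delta\|\z\|_2^2$ for all $s$-sparse $\z$. As in \cite{BA}, the recovery error refers to the worst minimizer, and $\Delta_\eta(\y)=\{\mathbf 0\}$ if \eqref{eq:QCBP} is infeasible.

We measure errors with the \emph{clipped norm}, and describe their shape by the \emph{peak factor}:
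\[
\cl{\e}=\max\Big\{\|\e\|_\infty,\frac{\|\e\|_2}{\sqrt q}\Big\},\qquad
\omega(\e)=\frac{\cl{\e}}{\|\e\|_2}\in[q^{-1/2},1].
\]
We set $\omega(\mathbf 0)=1$, and call $\e$ \emph{spread} if $\omega(\e)\lesssim q^{-1/2}$. Examples are errors with at least $q$ entries comparable to the largest one and, with high probability, white Gaussian noise when $m\gtrsim q\ln q$.

\begin{defn}[Sampling models]
Let $K\ge1$.
\begin{itemize}
\item[(U)] \emph{Subsampled isometry.} The matrix $\U\in\CC^{N\times N}$ is unitary, with $|U_{ij}|\le K/\sqrt N$. The set $T\subseteq[N]$ is either a uniformly random $m$-subset, or is chosen by independent Bernoulli selectors of mean $m/N$. We put $\A=\sqrt{N/m}\,\U_T$, where $\U_T$ consists of the rows indexed by $T$.
\item[(B)] \emph{Random sampling from a BOS.} The functions $\phi_1,\dots,\phi_N$ are orthonormal for a probability measure $\nu$, and $|\phi_j|\le K$. The points $\tau_1,\dots,\tau_m$ are independent with law $\nu$. We put $A_{ij}=m^{-1/2}\phi_j(\tau_i)$. The normalized Christoffel function is $\Chr=N^{-1}\sum_j|\phi_j|^2$.
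\end{itemize}
\end{defn}

\begin{defn}[Clipped quotient]
We define
\[
\Q(\A)=\sup_{\e\ne\mathbf 0}\ \inf_{\A\z=\e}\ \frac{\|\z\|_1}{\sqrt m\,\cl{\e}},
\]
with $\Q(\A)=\infty$ if $\A$ is not onto.
\end{defn}

\subsection{Main contributions}

\subsubsection{The quotient property}

The method of \cite{BA} solves $\A\z=\e$ with the pseudoinverse, which gives $\Q(\A)\lesssim\sqrt{\ln N}$. Our first result removes this logarithm.

\begin{thm}[Quotient property for structured matrices]\label{thm:quot}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\alpha\in(0,1)$ and $r\ge1$. There is a constant $Q=Q(K,\alpha,r)$ such that, in model (U) with $m\le N^{1-\alpha}$,
\[
\Prob\{\Q(\A)>Q\}\le N^{-r}.
\]
\item[(ii)] Let $\kappa\in(0,1]$. There is a constant $Q=Q(K,\kappa)$ such that, in model (B),
\[
\Prob\{\Q(\A)>Q\}\le\frac{18m^2}{\kappa^2N}+\Prob\Big\{\min_{i\in[m]}\Chr(\tau_i)<\kappa\Big\}.
\]
\end{enumerate}
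\end{thm}

\subsubsection{Robustness to unknown error}

\begin{thm}[Robustness to unknown error of QCBP]\label{thm:main}
Let $\varepsilon\in(0,1)$ and $m\ge sq$, and suppose that $\Prob\{\delta_{2s}(\A)>1/2\}\le\varepsilon/3$. Assume one of the following:
\begin{itemize}
\item $\A$ follows model (U), $m\le N^{1-\alpha}$ and $\varepsilon\ge2N^{-r}$;
\item $\A$ follows model (B), $m\le\frac\kappa8\sqrt{\varepsilon N}$ and $\Prob\{\min_i\Chr(\tau_i)<\kappa\}\le\varepsilon/3$.
\end{itemize}
Then, with probability at least $1-\varepsilon$, for all $\x$, $\e$, $\eta\ge0$ and $1\le p\le2$,
\begin{equation}\label{eq:main}
\|\x-\Delta_\eta(\A\x+\e)\|_p\le\frac{C\sigma_s(\x)_1}{s^{1-1/p}}+s^{\frac1p-\frac12}\Big(D\eta+E\,\omega(\e)\sqrt{\frac ms}\,\max\{\|\e\|_2-\eta,0\}\Big).
\end{equation}
The constants $C,D$ are universal. The constant $E$ depends only on $K,\alpha,r$ in model (U), and only on $K,\kappa$ in model (B).
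\end{thm}

Thus the factor $\mathcal L^{1/2}\sim\sqrt{m/s}$ in \eqref{eq:BA} is multiplied by $\omega(\e)\le1$. For spread errors, the best available restricted isometry theorems (Section~\ref{sec:RIP}) give the following amplification factors, for fixed $K,\kappa,\alpha$.
\begin{center}
\begin{tabular}{lccc}
\hline
 & $m/s$ & method of \cite{BA} & Theorem~\ref{thm:main}\\
\hline
Model (B) & $\ln^2(s)\ln N$ & $\ln(s)\sqrt{\ln N}$ & $\ln s$\\
Model (U), $K=1$ & $\ln(s)\ln N$ & $\sqrt{\ln(s)\ln N}$ & $\sqrt{\ln s}$\\
\hline
\end{tabular}
\end{center}
In model (B), if the recovered expansion is measured in $L^1(\nu)$, spread errors are amplified only by a constant (Corollary~\ref{cor:L1}).

The hypotheses are also weaker than those of \cite[Theorem 4.12]{BA}. That theorem forces the distortion $\xi=\Expe\max_i|\Chr(\tau_i)-1|$ to satisfy $\xi\lesssim\varepsilon$. Up to constants, Markov's inequality then gives our condition on $\Chr$ with $\kappa=1/2$. Our condition holds automatically whenever $\Chr\ge\kappa$, and it does not ask $\Chr$ to be close to $1$. Some condition of this kind is necessary, because all the $\phi_j$ may vanish on a common set of positive measure. The range $m\lesssim\sqrt{\varepsilon N}$, obtained in \cite{BA} for subsampled isometries only, now holds for general systems. This answers the second open problem in \cite[Section 6]{BA}.

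\subsubsection{Sharpness}

Section~\ref{sec:sharp} proves four lower bounds.
\begin{enumerate}
\item For every choice of the moduli $|e_i|$, most sign patterns require $\|\z\|_1\gtrsim\sqrt m\cl{\e}$.
\item The constant in Theorem~\ref{thm:quot}(i) must blow up as $\alpha\to0$.
\item The term $m^2/N$ in Theorem~\ref{thm:quot}(ii) has the correct order.
\item For Walsh matrices, the $\ell^2$ estimate \eqref{eq:main} with $m\sim s\ln(s)\ln N$ is attained up to a constant.
\end{enumerate}

\subsection{Related literature}

\subsubsection{Basis pursuit}

Wojtaszczyk \cite{Woj} introduced the quotient property into compressed sensing for Gaussian matrices. The clipped norm comes from the work of Litvak, Pajor, Rudelson and Tomczak-Jaegermann on random polytopes \cite{LPRT}, and from the analysis of Bernoulli matrices by DeVore, Petrova and Wojtaszczyk \cite{DPW}. Krahmer, K\"ummerle and Rauhut \cite{KKR} treated independent heavy-tailed entries, with an estimate for QCBP of the same shape as \eqref{eq:main}. Gu\'edon, Krahmer, K\"ummerle, Mendelson and Rauhut \cite{GKKMR} obtained very general inclusions for independent columns.

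All these proofs use independence of the columns, which fails in models (U) and (B). The discussion of structured measurements in \cite{KKM} lists only \cite{BA} for sparse recovery, and we know of no later improvement of its quotient estimate. Theorem~\ref{thm:quot} gives the conclusion of \cite{LPRT} for these structured matrices, since $\ln(eN/m)$ and $\ln N$ are comparable in our range.

\subsubsection{Alternatives to basis pursuit}

Greedy methods \cite[Chapter 6]{FR} and the square-root LASSO \cite{ABB,PJ} satisfy noise-blind estimates without logarithmic amplification. Their parameters must be chosen using the sparsity $s$, whereas BP has no parameter.

\subsubsection{Lower bounds for uniform norms}

By duality, Theorem~\ref{thm:quot} bounds from below the uniform norm of every polynomial with a given random spectrum. For random \emph{coefficients}, such bounds go back to Salem and Zygmund, and to Kashin and Tzafriri for general systems; see \cite{Gri}. Here the coefficients may depend on the spectrum.

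Our proof uses three ideas from earlier work. The first is the construction of Riesz products on a proportional subset of a spectrum, from the theory of Sidon sets \cite{Pis,Bou}; see \cite{BL} for orthonormal systems. The second is Spencer's exponential potential \cite{Spe}. The third is a union bound over the short records of an iterative construction, in place of a net. This is the principle of sample compression, which Burstein, Iosevich and Krause \cite{BIK} use for the restricted isometry property.

\section{Robustness to unknown error}

\subsection{The restricted isometry property}\label{sec:RIP}

We use the following consequence of \cite[Theorems 4.25 and 6.13]{FR}. There are universal constants $c_1,c_2$ such that, if $\delta_{2s}(\A)\le1/2$, then for all $\x,\x'\in\CC^N$ and $1\le p\le2$,
\begin{equation}\label{eq:NSP}
\|\x'-\x\|_p\le\frac{c_1}{s^{1-1/p}}\big(\|\x'\|_1-\|\x\|_1+2\sigma_s(\x)_1\big)+c_2s^{\frac1p-\frac12}\|\A(\x'-\x)\|_2.
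\end{equation}
Two published results give $\delta_{2s}(\A)\le1/2$. They are needed only to make $m$ explicit.
\begin{itemize}
\item In model (B), the condition $m\ge cK^2s\ln^2(2K^2s)\,q$, with $c$ universal, suffices with failure probability at most $1/N$ \cite[Theorem 1.1]{BDJR}. This is less than $\varepsilon/3$, since $m\le\frac\kappa8\sqrt{\varepsilon N}$ forces $\varepsilon\ge64/N$.
\item In model (U) with $K=1$, the condition $c_r\,s\ln(2s)\,q\le m\le N/2$ suffices with failure probability $O(N^{-r})$ \cite[Theorem 1.6]{BIK}.
\end{itemize}

\subsection{Quotients}

Let $w_1^\downarrow\ge w_2^\downarrow\ge\cdots$ be the moduli of the entries of $\w$ in nonincreasing order. The dual of the clipped norm is
\begin{equation}\label{eq:dual}
\du{\w}=\max\Big\{\sum_k\beta_kw_k^\downarrow:\ 1\ge\beta_1\ge\beta_2\ge\dots\ge0,\ \sum_k\beta_k^2\le q\Big\}.
\end{equation}
We write $\G=\frac mN\A\A^*$ for the normalized Gram matrix of the rows.

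\begin{lem}[Quotient bounds]\label{lem:dual}
\leavevmode
\begin{enumerate}
\item[(i)] If $\du{\w}\le Q\sqrt m\,\|\A^*\w\|_\infty$ for all $\w$, then $\Q(\A)\le Q$.
\item[(ii)] If $\lambda_{\min}(\G)\ge\lambda>0$, then every $\e$ equals $\A\z$ for some $\z$ with $\|\z\|_1\le\sqrt{m/\lambda}\,\|\e\|_2$. In particular, $\Q(\A)\le\sqrt{q/\lambda}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), $\A^*$ is injective, so $\A$ is onto. By duality,
\[
\min_{\A\z=\e}\|\z\|_1=\max_{\|\A^*\w\|_\infty\le1}|\langle\e,\w\rangle|\le Q\sqrt m\,\cl{\e}.
\]
Part (ii) is \cite[Proposition 4.1]{BA}: take $\z=\A^\dagger\e$ and use $\|\z\|_1\le\sqrt N\|\z\|_2$.
\end{proof}

\subsection{From quotients to recovery}

The next argument is standard \cite{Woj,BA,KKR}.

\begin{prop}[Quotient bound $\Rightarrow$ Robustness to unknown error]\label{prop:rec}
If $m\ge sq$, $\delta_{2s}(\A)\le1/2$ and $\Q(\A)\le Q$, then \eqref{eq:main} holds with $C=2c_1$, $D=2c_2$ and $E=c_1Q+c_2$.
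\end{prop}

\begin{proof}
Let $\rho=\max\{\|\e\|_2-\eta,0\}$. If $\rho=0$, take $\z=\mathbf 0$. Otherwise, choose $\z$ with $\A\z=\rho\,\e/\|\e\|_2$ and $\|\z\|_1\le Q\sqrt m\,\omega(\e)\rho$. In both cases $\x+\z$ is feasible. Hence every minimizer $\widehat\x$ satisfies
\begin{equation}\label{eq:feas}
\|\widehat\x\|_1-\|\x\|_1\le Q\sqrt m\,\omega(\e)\rho,\qquad\|\A(\widehat\x-\x)\|_2\le2\eta+\rho.
\end{equation}
Insert these bounds into \eqref{eq:NSP}, and use $\omega(\e)\sqrt{m/s}\ge\omega(\e)\sqrt q\ge1$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:quot}, Proposition~\ref{prop:rec} and a union bound. In model (B), note that $18m^2/(\kappa^2N)\le18\varepsilon/64<\varepsilon/3$.

\section{Random matrices with heavy-tailed rows}

\subsection{Quotient estimates based on Riesz products}

Both parts of Theorem~\ref{thm:quot} rest on the following inequality. It assumes no orthogonality beyond a weak bound on the operator norm. The proof is in Appendix~\ref{app}.

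\begin{thm}[Uniform norm on a random spectrum]\label{thm:core}
Let $K,r\ge1$ and $\alpha,\zeta\in(0,1)$. There are constants $C_0,N_0$, depending only on these parameters, such that the following holds for $N\ge N_0$. Let $\Ph\in\CC^{N\times N}$ satisfy
\[
\max_{t,j}|\Phi_{tj}|\le K,\qquad\|\Ph\|_2^2\le N^{1+\alpha/60}.
\]
Let $T\subseteq[N]$ be a random set with $\Prob\{S\subseteq T\}\le N^{-\alpha|S|}$ for every $S\subseteq[N]$. Then, with probability at least $1-N^{-r-1}$,
\begin{equation}\label{eq:core}
\du{N^{-1}\Ph_T\Ph_T^*\w}\le C_0\|\Ph_T^*\w\|_\infty+\zeta\du{\w},\qquad\forall\w\in\CC^T.
\end{equation}
\end{thm}

With $\A=m^{-1/2}\Ph_T$, inequality \eqref{eq:core} reads
\begin{equation}\label{eq:coreA}
\du{\G\w}\le C_0\sqrt m\,\|\A^*\w\|_\infty+\zeta\du{\w}.
\end{equation}
It remains to bound $\du{\G\w}$ from below.

\subsection{Subsampled isometries}

\begin{proof}[Proof of Theorem~\ref{thm:quot}(i)]
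Here $\G=\I$. Both ways of choosing $T$ satisfy $\Prob\{S\subseteq T\}\le(m/N)^{|S|}\le N^{-\alpha|S|}$. Apply Theorem~\ref{thm:core} to $\Ph=\sqrt N\U$ with $\zeta=1/2$. For $N\ge N_0$, Lemma~\ref{lem:dual}(i) gives $\Q(\A)\le2C_0$. For $N<N_0$, Lemma~\ref{lem:dual}(ii) gives $\Q(\A)\le\sqrt{\ln(2N_0)}$.
\end{proof}

\subsection{Random sampling from bounded orthonormal systems}

\begin{proof}[Proof of Theorem~\ref{thm:quot}(ii)]
We may assume $m\le\sqrt N$, since otherwise the claim is vacuous. Write $\G=\boldsymbol\Lambda+\Hm$, where $\boldsymbol\Lambda=\operatorname{diag}(\Chr(\tau_i))$ and the Hermitian matrix $\Hm$ has zero diagonal. Given $\tau_i$, the entries $H_{il}$ with $l\ne i$ are independent. By orthonormality,
\[
\Expe\big[|H_{il}|^2\,\big|\,\tau_i\big]=\frac{\Chr(\tau_i)}N\le\frac{K^2}N,\qquad\Expe|H_{il}|^2=\frac1N.
\]
Markov's inequality shows that the Frobenius norm satisfies
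\begin{equation}\label{eq:frob}
\|\Hm\|_F\le\kappa/4
\end{equation}
except with probability $16m^2/(\kappa^2N)$. If also $\min_i\Chr(\tau_i)\ge\kappa$, then $\lambda_{\min}(\G)\ge3\kappa/4$. By Lemma~\ref{lem:dual}(ii), this proves the theorem when $N$ is bounded in terms of $K$ and $\kappa$. From now on, $N$ is large.

Let $y_i$ be the Euclidean norm of the $i$th row of $\Hm$ after one entry of largest modulus has been deleted. Nonnegative numbers $x_l$ with sum $X$ satisfy
\[
(X-\max_lx_l)^2\le X^2-X\max_lx_l\le\sum_{l\ne l'}x_lx_{l'}.
\]
Taking $x_l=|H_{il}|^2$, we get $\Expe y_i^4\le m^2K^4/N^2$. Consequently,
\[
\Prob\Big\{\max_iy_i>\frac{\kappa}{4\sqrt q}\Big\}\le\frac{256K^4q^2m^3}{\kappa^4N^2}\le\frac{m^2}{\kappa^2N}.
\]
Suppose that this event does not occur and that \eqref{eq:frob} holds. Then, for every $\vv$,
\[
|(\Hm\vv)_i|\le\frac\kappa4\|\vv\|_\infty+y_i\|\vv\|_2\le\frac\kappa2\cl{\vv},\qquad\|\Hm\vv\|_2\le\frac\kappa4\|\vv\|_2.
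\]
So $\Hm$ has operator norm at most $\kappa/2$ for the clipped norm. Being Hermitian, it satisfies the same bound for the dual norm. When $\min_i\Chr(\tau_i)\ge\kappa$, we conclude that
\begin{equation}\label{eq:Glow}
\du{\G\w}\ge\frac\kappa2\du{\w},\qquad\forall\w.
\end{equation}

To obtain \eqref{eq:coreA}, draw $N$ independent points $\tau_1',\dots,\tau_N'$ from $\nu$ and put $\Phi_{tj}=\phi_j(\tau_t')$. Let $T$ be an independent, uniformly random $m$-subset of $[N]$. Then $m^{-1/2}\Ph_T$ has the law of $\A$. The matrix $N^{-1}\Ph^*\Ph$ has mean $\I$ and is a sum of independent positive semidefinite matrices of norm at most $K^2$. For such a sum, the matrix Chernoff inequality \cite[Theorem 1.1]{Tro} gives
\[
\Prob\{\|N^{-1}\Ph^*\Ph\|_2\ge u\}\le N(\mathrm e/u)^{u/K^2},\qquad u\ge1.
\]
For $u=N^{1/120}$ and $N$ large, this is at most $N^{-2}$.

Conditionally on $\Ph$, we now apply Theorem~\ref{thm:core} with $\alpha=1/2$, $r=1$ and $\zeta=\kappa/4$. It yields \eqref{eq:coreA} except with probability $2N^{-2}\le m^2/(\kappa^2N)$. Combining \eqref{eq:coreA}, \eqref{eq:Glow} and Lemma~\ref{lem:dual}(i), we obtain $\Q(\A)\le4C_0/\kappa$. The exceptional probabilities add up to the stated bound.
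\end{proof}

\begin{rmrk}[Constants]
On the events just constructed, $\lambda_{\min}(\G)\ge3\kappa/4$, where $\kappa=1$ in model (U). We may therefore use Lemma~\ref{lem:dual}(ii) in the proof of Proposition~\ref{prop:rec}. It follows that $E\,\omega(\e)$ in \eqref{eq:main} can be replaced by its minimum with a universal multiple of $\kappa^{-1/2}$. In particular, the dependence of $E$ on $K$ costs nothing in comparison with \eqref{eq:BA}.
\end{rmrk}

\subsection{An estimate without logarithmic amplification}

For $\h\in\CC^N$, let $f_\h=\sum_jh_j\phi_j$.

\begin{cor}[Robustness in $L^1$]\label{cor:L1}
Assume the hypotheses of Theorem~\ref{thm:main} in model (B). With probability at least $1-\varepsilon-N^{-2}$, for all $\x,\e,\eta$ and all $\widehat\x\in\Delta_\eta(\A\x+\e)$,
\[
\|f_\x-f_{\widehat\x}\|_{L^1(\nu)}\le C_{K,\kappa}\Big(\frac{\sigma_s(\x)_1}{\sqrt s}+\eta+\sqrt q\,\omega(\e)\max\{\|\e\|_2-\eta,0\}\Big).
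\]
\end{cor}

\begin{proof}
Define
\[
\Gamma=\sup_{\|\h\|_1\le1}\Big(\int|\re f_\h|\,d\nu-\frac1m\sum_{i=1}^m|\re f_\h(\tau_i)|\Big).
\]
Let $\varsigma_i$ be independent random signs. Symmetrization and the contraction principle \cite[Chapter 11]{BLM} give
\[
\Expe\Gamma\le2\,\Expe\max_j\Big|\frac1m\sum_i\varsigma_i\phi_j(\tau_i)\Big|\lesssim K\sqrt{q/m}.
\]
Changing one sample changes $\Gamma$ by at most $K/m$. By the bounded differences inequality, $\Gamma\lesssim K\sqrt{q/m}$ except with probability $N^{-2}$. Applying this to $\h$ and $-\mathrm i\h$, we find
\[
\|f_\h\|_{L^1(\nu)}\lesssim\|\A\h\|_2+K\sqrt{q/m}\,\|\h\|_1,\qquad\forall\h.
\]
Take $\h=\widehat\x-\x$. Bound the first term by \eqref{eq:feas} and the second by \eqref{eq:main} with $p=1$. The claim follows because $q/m\le1/s$ and $\sqrt q\,\omega(\e)\ge1$.
\end{proof}

\section{Examples}

\subsection{Fourier measurements}

Consider model (U) for the discrete Fourier matrix, or for any unitary matrix with $K=1$. Let $m=\lceil c_r\,s\ln(2s)\,q\rceil\le\min\{N^{1-\alpha},N/2\}$. With probability $1-O(N^{-r})$, for all $\x$ and $\e$,
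\begin{equation}\label{eq:fourier}
\|\x-\Delta_0(\A\x+\e)\|_2\le C_{\alpha,r}\Big(\frac{\sigma_s(\x)_1}{\sqrt s}+\sqrt{\ln(2s)}\,\max\{\|\e\|_2,\sqrt q\,\|\e\|_\infty\}\Big).
\end{equation}
Nonharmonic Fourier measurements follow model (B) with $\Chr\equiv1$. Theorem~\ref{thm:main} therefore applies to them with $\kappa=1$.

\subsection{Chebyshev polynomials}

Let $\phi_1=1$ and $\phi_{j+1}(\cos x)=\sqrt2\cos(jx)$, with $\nu$ the Chebyshev measure. For $y=\cos^2(jx)$, we have $\cos^2(jx)+\cos^2(2jx)=y+(2y-1)^2\ge7/16$. Therefore
\[
N\Chr(\cos x)\ge1+\sum_{1\le j\le(N-1)/2}\big(\cos^2(jx)+\cos^2(2jx)\big)\ge\frac{7N}{32},
\]
and Theorem~\ref{thm:main} applies with $\kappa=1/5$.

Suppose we sample a function $f=f_\x+f^\perp$, so that $e_i=m^{-1/2}f^\perp(\tau_i)$. Since $m\ge q$, we have $\sqrt q\,\cl{\e}\le\sup|f^\perp|$. With $m\sim s\ln^2(2s)\,q\le\sqrt{\varepsilon N}/40$, BP satisfies
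\[
\|\x-\Delta_0(\A\x+\e)\|_2\lesssim\frac{\sigma_s(\x)_1}{\sqrt s}+\ln(2s)\sup|f^\perp|
\]
with probability at least $1-\varepsilon$. The factor multiplying the truncation error is independent of the truncation level $N$.

\subsection{Sharpness of the estimates}\label{sec:sharp}

For $N=2^n$, the Walsh matrix has entries $N^{-1/2}(-1)^{t\cdot j}$, where $t,j\in\mathbb F_2^n$.

\begin{prop}[Lower bounds]\label{prop:lower}
\leavevmode
\begin{enumerate}
\item[(i)] Let $|A_{ij}|\le K/\sqrt m$, and let $\e$ be a fixed vector whose entries are multiplied by independent random signs. With probability at least $3/4$, every solution of $\A\z=\e$ satisfies $\|\z\|_1\ge\sqrt m\cl{\e}/(4K)$.
\item[(ii)] Fix an even integer $d\ge2$. Subsample the Walsh matrix with Bernoulli selectors, where $m\ge N^{1-2^{-d-1}}$. Then $\Q(\A)\ge2^{d/2}$ with probability tending to $1$ as $n\to\infty$.
\item[(iii)] Sample $m$ rows of the Walsh or Fourier matrix independently. With probability at least $1-\exp(-m(m-1)/(2N))$, the matrix $\A$ is not onto, and \eqref{eq:main} fails at $\eta=0$ for every choice of constants.
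\item[(iv)] Sample $m$ rows of the Walsh matrix, independently or as a uniformly random subset, where $n^2\le m\le N^{1/3}$. With probability tending to $1$ as $n\to\infty$, for $\e=(1,0,\dots,0)$ the set $\Delta_0(\e)$ contains a vector $\z$ with $\|\z\|_2\ge\frac1{26}\sqrt{\ln m\,\ln N}$.
\end{enumerate}
\end{prop}

Part (iv), with $\x=\mathbf 0$, shows that the factor $\sqrt{\ln(2s)}$ in \eqref{eq:fourier} cannot be reduced for Walsh matrices. It also shows that no logarithm-free version of \eqref{eq:BA} holds for all $\e$.

\begin{proof}
(i) If $\A\z=\e$, then
\begin{equation}\label{eq:weak}
\|\e\|_\infty\le\frac K{\sqrt m}\|\z\|_1,\qquad\|\e\|_2^2=\langle\z,\A^*\e\rangle\le\|\z\|_1\|\A^*\e\|_\infty.
\end{equation}
Apply Hoeffding's inequality to the real and imaginary parts of each entry of $\A^*\e$. It gives $\|\A^*\e\|_\infty\le4K\sqrt{q/m}\,\|\e\|_2$, except with probability $4N\mathrm e^{-4q}\le1/4$.

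(ii) Partition $\mathbb F_2^n$ into the $N/2^d$ cosets of the span of the first $d$ coordinate vectors. These cosets are contained in $T$ independently, each with probability at least $N^{-1/2}$. So $T$ contains one of them with probability tending to $1$. Put $e_t=(-1)^{t_1t_2+\dots+t_{d-1}t_d}$ on that coset, and $e_t=0$ elsewhere. The sum $\sum_te_t(-1)^{t\cdot j}$ is, up to sign, a product of $d/2$ factors of modulus $2$. Thus $\|\A^*\e\|_\infty=\|\e\|_2/\sqrt m$, and \eqref{eq:weak} gives $\|\z\|_1\ge\sqrt m\,2^{d/2}$. Finally, $\cl{\e}=1$ once $q\ge2^d$.

(iii) The rows are distinct with probability at most $\exp(-m(m-1)/(2N))$. If two of them coincide, choose $\e$ outside the range of $\A$. Then $\Delta_0(\A\x+\e)=\{\mathbf 0\}$ for every $\x$, including $s$-sparse vectors of arbitrarily large norm.

(iv) We use the second moment argument for subspaces due to B{\l}asiok, Lopatto, Luh, Marcinek and Rao \cite{BLLMR}. Independent samples $\tau_1,\dots,\tau_m$ are distinct with probability tending to $1$, so it suffices to treat them.

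Let $k$ be the least positive integer with $m\le kn2^k/40$. For large $n$ we have $2\le k\le n/3$. By minimality, $m2^{-k}\ge kn/160$. Also $4^k\ge k2^k\ge m/n\ge\sqrt m$, so $k\ge\frac14\log_2m$.

Call a $k$-dimensional subspace $V$ \emph{good} if $\tau_i+\tau_1\notin V^\perp$ for all $i\ge2$. Let $X$ be the number of good subspaces. If $\dim(V\cap V')=d$, then
\[
\frac{\Prob\{V\text{ and }V'\text{ are good}\}}{\Prob\{V\text{ is good}\}^2}=\Big(1+\frac{(2^d-1)4^{-k}}{(1-2^{-k})^2}\Big)^{m-1}.
\]
This ratio equals $1$ for $d=0$. For $1\le d\le k$, it is at most $\exp(kn2^{d-k}/10)\le\exp(dn/10)$, because $2^d/d\le2^k/k$.

Fix $V$ and choose $V'$ uniformly. There are at most $2^{dk}$ linearly independent $d$-tuples in $V$, and each lies in $V'$ with probability at most $2^{-d(n-k)}$. Hence $\dim(V\cap V')\ge d$ has probability at most $2^{-dn/3}$. It follows that
\[
\frac{\Expe X^2}{(\Expe X)^2}\le1+\sum_{d\ge1}2^{-dn/3}\mathrm e^{dn/10}\longrightarrow1.
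\]
So a good subspace $V$ exists with probability tending to $1$.

Put $z_j=\sqrt m\,2^{-k}(-1)^{\tau_1\cdot j}$ for $j\in V$, and $z_j=0$ otherwise. Then $\A\z=\e$ and $\|\z\|_1=\sqrt m$, which is minimal by \eqref{eq:weak}. Moreover, $\|\z\|_2^2=m2^{-k}\ge n\log_2(m)/640$.
\end{proof}

\section{Conclusions}

Subsampled bounded isometries and nondegenerate bounded orthonormal systems have the same quotient property as Bernoulli matrices, in the ranges of Theorem~\ref{thm:quot}. This yields a sharper noise-blind estimate for QCBP under weaker hypotheses. Two questions remain open.
\begin{itemize}
\item The error in Proposition~\ref{prop:lower}(iv) is a single spike. We do not know whether the factor $\sqrt{\ln(2s)}$ in \eqref{eq:fourier} is needed for white noise. Removing it would explain the agreement between BP and QCBP observed numerically in \cite{BA}.
\item We have not optimized the constant $Q(K,\alpha,r)$, and our proof gives a large value. Its true growth as $\alpha\to0$ would describe the quotient for $m$ close to $N$.
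\end{itemize}

\appendix
\section{Proof of Theorem~\ref{thm:core}}\label{app}

We first prove a version for real functions. Here $n$ is the number of functions and $q=\ln n$; in the application, $n=2N$.

\begin{prop}[Real case]\label{prop:real}
Let $\gamma,\zeta\in(0,1)$ and $r\ge1$. There are constants $C,n_0$, depending only on $\gamma,\zeta,r$, such that the following holds for $n\ge n_0$ and $R=n^\gamma$. Let $\psi_1,\dots,\psi_n$ be real functions on a finite probability space, with $|\psi_t|\le1$. Write $\widehat h(t)=\int h\psi_t$, and assume that
\begin{equation}\label{eq:bessel}
\sum_{t=1}^n\widehat h(t)^2\le R\int h^2\qquad\text{for every real function }h.
\end{equation}
Let $T\subseteq[n]$ be a random set with $\Prob\{S\subseteq T\}\le R^{-15|S|}$ for all $S$. Then, with probability at least $1-n^{-r-1}$, every $f=\sum_{t\in T}w_t\psi_t$ with $\w\in\RR^T$ satisfies
\[
\du{\widehat f|_T}\le C\|f\|_\infty+\zeta\du{\w}.
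\]
\end{prop}

The plan is to test $f$ against a Riesz product built one factor at a time. For the $k$th factor, we forbid a set of indices that depends only on the first $k-1$ factors. The set $T$ meets every such forbidden set in $O(k)$ points. We can therefore always choose the $k$th index among the $O(k)$ largest coefficients of $f$.

\subsection{Preliminary results}

Fix the parameters
\[
M=\Big\lceil\frac{r+4}\gamma\Big\rceil,\qquad\theta=\frac{\zeta\gamma}{14M^{3/2}},\qquad\vartheta=\frac{7\theta}\gamma,\qquad L=\frac{\ln R}{2\theta},
\]
and the tolerances $\mu_k=R^{-2}k^{-1/2}$ and $\lambda_k=R^{-1}k^{-1/2}$. Note that $\theta\le\gamma/6$. Throughout, $n$ is large in terms of $\gamma,\zeta,r$.

We use two consequences of \eqref{eq:bessel}. By duality,
\begin{equation}\label{eq:synth}
\int\Big(\sum_tc_t\psi_t\Big)^2\le R\sum_tc_t^2.
\end{equation}
Moreover, for any finite family of functions $v_l$ and any $\mu>0$,
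\begin{equation}\label{eq:count}
\Big|\Big\{t:\sum_l\widehat v_l(t)^2>\mu^2\Big\}\Big|\le\frac R{\mu^2}\sum_l\int v_l^2.
\end{equation}

\paragraph{Words and stopped Riesz products.}
A \emph{word} of length $k\ge0$ is a sequence $(t_1,a_1),\dots,(t_k,a_k)$, where the $t_j\in[n]$ are distinct and
\[
a_j\in\tfrac\theta n\mathbb Z,\qquad\theta\ge|a_1|\ge\dots\ge|a_k|,\qquad\sum_ja_j^2\le\theta^2q.
\]
There are at most $n^{3k}$ words of length $k$. Given a word, define
\[
g_0=1,\qquad h_j=g_j\mathbf 1_{\{g_j\le R\}},\qquad g_j=g_{j-1}+a_jh_{j-1}\psi_{t_j}.
\]
By induction, $0\le g_j\le2R$. Clearly $0\le h_j\le R$.

For $t\in[n]$, let $W_j(t)\in\RR^n$ have entries $W_j(t)_i=\int(h_{j-1}-1)\psi_t\psi_i$. Starting from $Y_0=Z_0=0\in\RR^n$ and $F_0=\emptyset$, set
\begin{align*}
Y_j&=Y_{j-1}+a_jW_j(t_j)\mathbf 1_{[n]\setminus F_{j-1}},\\
Z_j&=Z_{j-1}+a_jW_j(t_j)\mathbf 1_{F_{j-1}},\\
F_j&=F_{j-1}\cup\{i:|Y_j(i)|>\lambda_j\}.
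\end{align*}
Thus $Y_j(i)$ stops changing once $i$ has entered $F_j$, and $Z_j$ is supported in $F_j$. By construction,
\begin{equation}\label{eq:defect}
Y_k+Z_k=\widehat{d_k},\qquad\text{where }d_k=g_k-1-\sum_{j\le k}a_j\psi_{t_j}.
\end{equation}

Let $\mathcal V$ be the indexed family of the $2n^2+2$ functions $\pm1$ and $\pm\psi_t\psi_i$, with $t,i\in[n]$. Put
\[
\Psi_j=\sum_{v\in\mathcal V}\exp\Big(L\int(g_j-1)v\Big),\qquad\pi_j(v)=\frac1{\Psi_j}\exp\Big(L\int(g_j-1)v\Big).
\]

\paragraph{Forbidden indices.}
The \emph{forbidden set} of a word of length $k-1$ consists of $t_1,\dots,t_{k-1}$, the elements of $F_{k-1}$, and all $t\in[n]$ that violate at least one of the following conditions:
\begin{itemize}
\item[(a)] $\big|\int h_{k-1}^2\psi_t\big|\le\mu_k$;
\item[(b)] $\sum_{v\in\mathcal V}\pi_{k-1}(v)\big(\int h_{k-1}v\psi_t\big)^2\le\mu_k^2$;
\item[(c)] $|\langle Z_{k-1},W_k(t)\rangle|\le\mu_k$;
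\item[(d)] $\sum_{i\in F_{k-1}}W_k(t)_i^2\le R^{-4}$.
\end{itemize}
A word is \emph{admissible} if each $t_j$ lies outside the forbidden set of its prefix of length $j-1$. None of these notions depends on $T$ or $f$.

\begin{lem}[Invariants of admissible words]\label{lem:inv}
Every admissible word of length $k$ has the following properties:
\begin{enumerate}
\item[(i)] $\int g_k\le2$, and $\big|\int(h_k-1)\psi_t\psi_i\big|\le\vartheta$ for all $t,i\in[n]$;
\item[(ii)] $\|Z_k\|_2^2\le1/R$ and $|F_k|\le kR^6$;
\item[(iii)] its forbidden set has at most $(k+1)R^{14}$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Since $k\le n$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sum}
\sum_{j\le k}|a_j|\mu_j\le\theta R^{-2}\sqrt{q(1+q)}\le qR^{-2}.
\end{equation}

(i) We use induction on $k$, the case $k=0$ being trivial. For $1\le j\le k$ and $v\in\mathcal V$, let $x_v=La_j\int h_{j-1}v\psi_{t_j}$. The induction hypothesis gives $\int h_{j-1}\le2$, so $|x_v|\le2L\theta=\ln R$. Hence $\mathrm e^{x_v}\le1+R|x_v|$. By (b) and the Cauchy--Schwarz inequality,
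\[
\frac{\Psi_j}{\Psi_{j-1}}=\sum_v\pi_{j-1}(v)\mathrm e^{x_v}\le1+LR|a_j|\mu_j.
\]
Together with \eqref{eq:sum}, this yields $\Psi_k\le(2n^2+2)\exp(Lq/R)\le n^3$. As $\mathcal V$ is symmetric,
\begin{equation}\label{eq:protect}
\Big|\int(g_k-1)v\Big|\le\frac{3q}L=\frac{6\theta}\gamma\le1,\qquad\forall v\in\mathcal V.
\end{equation}
The choice $v=1$ gives $\int g_k\le2$.

Next, since $g_{j-1}h_{j-1}=h_{j-1}^2$, condition (a) implies
\[
\int g_j^2\le(1+a_j^2)\int g_{j-1}^2+2|a_j|\mu_j.
\]
Therefore $\int g_k^2\le2\exp(\theta^2q)\le2R^{1/2}$, and
\[
0\le\int(g_k-h_k)\le R^{-1}\int g_k^2\le2R^{-1/2}\le\theta.
\]
With \eqref{eq:protect}, this gives $|\int(h_k-1)\psi_t\psi_i|\le6\theta/\gamma+\theta\le\vartheta$.

(ii) The vector $Z_{j-1}$ is supported in $F_{j-1}$. Conditions (c) and (d) therefore give
\[
\|Z_j\|_2^2\le\|Z_{j-1}\|_2^2+2|a_j|\mu_j+a_j^2R^{-4}.
\]
Summing over $j$, we get $\|Z_k\|_2^2\le3qR^{-2}\le1/R$.

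By \eqref{eq:synth}, $\|d_k\|_{L^2}\le2R+\theta\sqrt{Rq}\le3R$. Then \eqref{eq:bessel} and \eqref{eq:defect} give $\|Y_k\|_2\le3R^{3/2}+1\le R^2$. If $i$ enters the sets $F_j$ at time $j\le k$, then $|Y_k(i)|=|Y_j(i)|>\lambda_j\ge\lambda_k$. Thus $|F_k|\le R^4/\lambda_k^2=kR^6$ for $k\ge1$.

(iii) We apply \eqref{eq:count} to conditions (a)--(d) at step $k+1$. The families $\{v_l\}$ are listed below, with bounds that follow from $|h_k|,|h_k-1|\le R$, part (ii) and \eqref{eq:synth}.
\begin{center}
\begin{tabular}{cccc}
\hline
condition & family & $\sum_l\int v_l^2$ at most & violations at most\\
\hline
(a) & $h_k^2$ & $R^4$ & $(k+1)R^9$\\
(b) & $\sqrt{\pi_k(v)}\,h_kv$, $v\in\mathcal V$ & $R^2$ & $(k+1)R^7$\\
(c) & $(h_k-1)\sum_iZ_k(i)\psi_i$ & $R^2$ & $(k+1)R^7$\\
(d) & $(h_k-1)\psi_i$, $i\in F_k$ & $kR^8$ & $kR^{13}$\\
\hline
\end{tabular}
\end{center}
Adding $|F_k|+k$ gives a total of at most $6(k+1)R^{13}\le(k+1)R^{14}$.
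\end{proof}

The randomness of $T$ is used only in the next lemma.

\begin{lem}[Few forbidden indices are sampled]\label{lem:few}
With probability at least $1-n^{-r-1}$, the following holds for all $k\ge1$. The forbidden set $\mathcal B$ of every admissible word of length $k-1$ satisfies $|T\cap\mathcal B|<Mk$.
\end{lem}

\begin{proof}
For a fixed word, Lemma~\ref{lem:inv}(iii) and $M>\mathrm e$ give
\[
\Prob\{|T\cap\mathcal B|\ge Mk\}\le\binom{|\mathcal B|}{Mk}R^{-15Mk}\le\Big(\frac{\mathrm e}{MR}\Big)^{Mk}\le n^{-(r+4)k}.
\]
The claim follows from $\sum_{k\ge1}n^{3(k-1)}n^{-(r+4)k}\le n^{-r-1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:real}}

We work on the event of Lemma~\ref{lem:few}. Fix $f=\sum_{t\in T}w_t\psi_t$, and put $\uu=\widehat f|_T$ and $\ell=\lfloor|T|/M\rfloor$. Note that $\|\uu\|_\infty\le\|f\|_\infty$. If $\ell=0$, then $\du{\uu}\le\|\uu\|_1\le M\|f\|_\infty$ and we are done. Assume $\ell\ge1$, and let $(\beta_k)$ attain the maximum in \eqref{eq:dual} for $\uu$.

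We build an admissible word of length $\ell$. At step $k$, fewer than $Mk$ elements of $T$ are forbidden. So we can choose a non-forbidden index $t_k\in T$ with $|u_{t_k}|\ge u^\downarrow_{Mk}$. Define $a_k$ by
\[
|a_k|=\theta\lfloor n\beta_k\rfloor/n,\qquad a_ku_{t_k}\ge0.
\]
Multiplying the definition of $d_\ell$ in \eqref{eq:defect} by $f$ and integrating, we obtain
\begin{equation}\label{eq:test}
\sum_{k\le\ell}a_ku_{t_k}=\int(g_\ell-1)f-\big\langle(Y_\ell+Z_\ell)|_T,\w\big\rangle.
\end{equation}
Since $g_\ell\ge0$ and $\int g_\ell\le2$, the integral is at most $3\|f\|_\infty$.

To bound the last term, put $b_k=2\lambda_k+\vartheta|a_k|$ for $1\le k\le\ell$. This sequence is nonincreasing. We claim that
\begin{equation}\label{eq:frozen}
|Y_\ell(i)|\le b_k\qquad\text{whenever }i\notin F_{k-1}.
\end{equation}
If $i\notin F_\ell$, then $|Y_\ell(i)|\le\lambda_\ell\le b_k$. Otherwise $i$ enters at some time $j\ge k$, and $Y_\ell(i)=Y_j(i)$. We have $|Y_{j-1}(i)|\le\lambda_{j-1}\le2\lambda_j$ if $j\ge2$, while $Y_0(i)=0$. Lemma~\ref{lem:inv}(i) gives $|W_j(t_j)_i|\le\vartheta$. Thus $|Y_j(i)|\le b_j\le b_k$, which proves \eqref{eq:frozen}.

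The set $F_{k-1}$ is forbidden at step $k$, so $|T\cap F_{k-1}|<Mk$. By \eqref{eq:frozen}, fewer than $Mk$ entries of $Y_\ell|_T$ exceed $b_k$ in modulus. None exceeds $b_1$, since $F_0=\emptyset$. As $|T|<M(\ell+1)$, it follows that
\[
\|Y_\ell|_T\|_\infty\le b_1,\qquad\|Y_\ell|_T\|_2^2\le Mb_1^2+M\sum_{k\le\ell}b_k^2\le2M\|b\|_2^2.
\]
Moreover, $\cl{b}\le3/R+\vartheta\theta$. Using Lemma~\ref{lem:inv}(ii), for large $n$ we get
\begin{equation}\label{eq:small}
\cl{(Y_\ell+Z_\ell)|_T}\le\sqrt{2M}\Big(\frac3R+\vartheta\theta\Big)+R^{-1/2}\le2\sqrt M\,\vartheta\theta=\frac{\zeta\theta}M.
\end{equation}

We have $\theta\beta_k\le|a_k|+\theta/n$ and $\ell\le n$. Hence \eqref{eq:test} and \eqref{eq:small} give
\[
\theta\sum_{k\le\ell}\beta_ku^\downarrow_{Mk}\le\sum_{k\le\ell}a_ku_{t_k}+\theta\|f\|_\infty\le4\|f\|_\infty+\frac{\zeta\theta}M\du{\w}.
\]
Finally, $\beta_lu_l^\downarrow\le\beta_ku_{Mk}^\downarrow$ for $Mk\le l<M(k+1)$, and each of the first $M-1$ terms $\beta_lu_l^\downarrow$ is at most $\|f\|_\infty$. Therefore
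\[
\du{\uu}\le M\|f\|_\infty+M\sum_{k\le\ell}\beta_ku^\downarrow_{Mk}\le\Big(M+\frac{4M}\theta\Big)\|f\|_\infty+\zeta\du{\w}.
\]
This proves Proposition~\ref{prop:real}.\qed

\subsection{Passage to complex matrices}

We now deduce Theorem~\ref{thm:core}. Let $n=2N$ and $\gamma=\alpha/60$. Give $\Omega=[N]\times\{1,\mathrm i\}$ the uniform probability measure. For $\z\in\CC^N$, define $(J\z)(j,\chi)=\re(\chi z_j)$. The map $J$ is a real-linear bijection onto the real functions on $\Omega$, and
\[
\int J\z\,J\z'=\frac1{2N}\re\langle\z,\z'\rangle,\qquad\|J\z\|_\infty\le\|\z\|_\infty.
\]
Let $\boldsymbol\varphi_t$ be the $t$th column of $\Ph^*$, and set $\psi_{t,\chi}=K^{-1}J(\chi\boldsymbol\varphi_t)$ for $(t,\chi)\in\Omega$. These $n$ functions are bounded by $1$.

For a complex vector $\vv$, write $\widetilde\vv=(\re\vv,\im\vv)$. The coefficient vector of $J\z$ is $\widetilde\vv/(2NK)$ with $\vv=\Ph\z$. Its squared Euclidean norm is
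\[
\frac{\|\Ph\z\|_2^2}{4N^2K^2}\le\frac{N^\gamma}{2K^2}\int(J\z)^2,
\]
so \eqref{eq:bessel} holds. The set $\widetilde T=T\times\{1,\mathrm i\}$ satisfies
\[
\Prob\{S\subseteq\widetilde T\}\le N^{-\alpha|S|/2}\le n^{-\alpha|S|/4}=R^{-15|S|}.
\]
Proposition~\ref{prop:real} therefore applies, and we use it with $\zeta/(3K^2)$ in place of $\zeta$.

For $\w\in\CC^T$, the function with coefficients $\widetilde\w$ is $f=K^{-1}J(\Ph_T^*\w)$. It satisfies $\widehat f|_{\widetilde T}=\widetilde\uu/(2K^2)$, where $\uu=N^{-1}\Ph_T\Ph_T^*\w$. From $\cl{\widetilde\vv}\le\cl{\vv}\le\sqrt2\cl{\widetilde\vv}$, duality gives $\du{\vv}\le\du{\widetilde\vv}\le\sqrt2\du{\vv}$. Consequently,
\[
\du{\uu}\le2K^2\Big(\frac CK\|\Ph_T^*\w\|_\infty+\frac{\sqrt2\,\zeta}{3K^2}\du{\w}\Big)\le2KC\|\Ph_T^*\w\|_\infty+\zeta\du{\w}.
\]
This is \eqref{eq:core} with $C_0=2KC$.\qed

\end{document}
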